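# Immersions in digraphs: the cycle-degree conjecture, a linear decomposition theorem, and polynomial bounds for directed tree-cutwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Briański, Hatzel, Okrasa and Pilipczuk that simple digraphs of large minimum cycle-degree immerse the complete digraph $\vec K_t$, and show that the threshold is $\Theta(t^2)$. We improve their decomposition of a digraph into flow-connected parts from porosity $2^{O(k^2)}$ to $3k$. This gives a structure theorem for excluding any digraph as a half-integral immersion. Finally, we show that directed tree-cutwidth is polynomially equivalent to the sum of the directed treewidth and the largest order of an onion star. Hence the wall theorem for directed immersions loses only a polynomial factor over the Directed Grid Theorem.

## 1. Introduction

Digraphs are finite and loopless. A *simple* digraph has no parallel edges, but may have opposite edges. Paths and cycles in digraphs are directed. A digraph $D$ *immerses* $J$ if the vertices of $J$ can be mapped injectively into $D$, and the edges of $J$ to edge-disjoint paths between the corresponding vertices. In a *half-integral* immersion, each edge of $D$ may lie on two of the paths.

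The structure of undirected graphs excluding an immersion is well understood [6, 16]. Briański, Hatzel, Okrasa and Pilipczuk [3] recently proved a decomposition theorem and a wall theorem for general digraphs. They posed a conjecture on cycle-degree. They also asked for a structure theorem excluding $\vec K_t$, an elementary bound in the wall theorem, and an algorithm producing decompositions of reasonable width. We address all four problems.

### Forcing a complete digraph

Large minimum in- and out-degree does not force an immersion of $\vec K_3$ (see [6]). In Eulerian digraphs, minimum degree $O(t)$ forces $\vec K_t$, by a theorem of Girão and Letzter [10].

The *cycle-degree* of a vertex is the maximum number of edge-disjoint cycles through it. It is conjectured in [3] that large minimum cycle-degree forces $\vec K_t$ in every simple digraph.

**Theorem A.** *Every simple digraph of minimum cycle-degree at least $7m$ immerses every digraph with $m$ edges and no isolated vertices. In particular, minimum cycle-degree $7t(t-1)$ forces $\vec K_t$. For $t\ge4$, minimum cycle-degree $\binom{t-1}{2}-1$ does not suffice, and neither does that edge-connectivity.*

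The same tools give two further bounds.

**Theorem B.**

1. *Every simple digraph of minimum out-degree at least $t^2$ immerses the transitive tournament on $t$ vertices.*
2. *Every digraph of dichromatic number greater than $7t(t-1)$ immerses $\vec K_t$.*

The previous bound in (1) was $O(t^3)$, due to Lochet [15]. The linear bound conjectured in [10] remains open. For (2), the best earlier bound we know is $2^{O(t^2)}$, which comes from subdivisions [1].

### Structure

An edge set $F$ *guards* $X\subseteq V(D)$ if $X$ is a union of strong components of $D-F$. Equivalently, $F$ meets every cycle that visits both $X$ and its complement.

A *tree-partition* is a tree $T$ whose nodes carry disjoint, possibly empty *bags* covering $V(D)$. Each edge of $T$ splits $V(D)$ into two sides. The *porosity* is at most $p$ if every such side has a guard of size at most $p$.

Let $\lambda(u,v)$ be the maximum number of edge-disjoint $u$–$v$ paths in $D$. A set is *$k$-flow-connected* if $\lambda(u,v)\ge k$ for all distinct $u,v$ in it.

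**Theorem C.** *For every $k\ge0$, every digraph has a tree-partition of porosity at most $3k$ whose bags are $(k+1)$-flow-connected. It can be found in polynomial time.*

The Potato Theorem of [3] gives porosity $2^{O(k^2)}$ and a fixed-parameter algorithm. Two vertices joined by $k$ edges in each direction show that porosity $k$ is necessary.

**Theorem D.**

1. *If $D$ has no half-integral immersion of $\vec K_t$, then it has a tree-partition with bags of size less than $t$ and porosity less than $3t^2$.*
2. *A digraph having a tree-partition with bag sizes and porosity at most $p$ has no half-integral immersion of $\vec K_{2p+2}$.*
3. *For each fixed $t\ge3$, it is NP-hard to distinguish digraphs that immerse $\vec K_t$ from digraphs that do not immerse $\vec K_3$.*

Parts (1) and (2) are the directed analogue of the undirected structure theorem. By (3), ordinary immersions admit no such two-sided theorem with efficiently verifiable decompositions, unless NP = coNP.

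### Walls

An *onion* with *root* $a$ and *tip* $b\ne a$ consists of three edge-disjoint paths, two from $a$ to $b$ and one from $b$ to $a$. An *onion star of order $t$* with centre $z$ consists of $2t$ edge-disjoint onions, $t$ with root $z$ and $t$ with tip $z$, whose other ends are distinct. Let $\operatorname{os}(D)$ be the largest order of an onion star in $D$.

The *branches* at a node $x$ of a tree-partition are the unions of the bags in the components of $T-x$. An *onion-guard* at $x$ is an edge set that either

- meets every onion whose tip lies in a branch not containing its root, or
- meets every onion whose root lies in a branch not containing its tip.

The *directed tree-cutwidth* $\operatorname{dtcw}(D)$, introduced in [3], is the least $k$ such that some tree-partition has bag sizes and porosity at most $k$, and an onion-guard of size at most $k$ at every node. We write $\operatorname{dtw}$ for directed treewidth.

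**Theorem E.** *For every digraph $D$,*
$$\Omega\big(\operatorname{dtw}(D)+\operatorname{os}(D)\big)\ \le\ \operatorname{dtcw}(D)\ \le\ O\big((\operatorname{dtw}(D)+1)(\operatorname{os}(D)+1)^9\big).$$
*If $\operatorname{dtcw}(D)\le k$, a decomposition of width $O(k^{10})$ can be found in time $2^{O(k\log k)}|D|^{O(1)}$.*

By the Directed Grid Theorem [14], digraphs with no subdivision of the cylindrical wall of order $k$ have directed treewidth less than some $g(k)$. An onion star of order $2k^2$ immerses this wall [2, 3]. Theorem E therefore gives the following.

**Corollary F.** *A digraph that does not immerse the cylindrical wall of order $k$ has directed tree-cutwidth $O(k^{18}g(k))$.*

The bound in [3] is non-elementary. Ours is elementary by [12], and polynomial given the polynomial bound on $g$ in the recent preprint [4]. The authors of [4] state that they have not yet checked their whole proof by hand. Nothing else here depends on it.

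## 2. Preliminaries

Write $V=V(D)$. For $X\subseteq V$, let $E(X)$ be the set of edges with both ends in $X$. Let $\delta^+(X)$ and $\delta^-(X)$ be the sets of edges leaving and entering $X$, with sizes $d^+(X)$ and $d^-(X)$. The functions $d^\pm$ are submodular, and each of $\delta^\pm(X)$ guards $X$. We use two elementary facts.

**(G)** If $F$ guards $X$ and $S$ guards $Q$, then $S\cup(F\cap E(Q))$ guards $X\cap Q$.

Indeed, a cycle through $X\cap Q$ avoiding this set stays in $Q$. It therefore avoids $F$ and stays in $X$.

**(M)** Let $v_1,\dots,v_m$ be vertices, with repetitions allowed. If $\lambda(r,v_i)\ge m$ whenever $v_i\ne r$, then there are edge-disjoint $r$–$v_i$ paths for $i=1,\dots,m$. The same holds with directions reversed.

This follows from Menger's theorem.

A digraph is *$q$-rooted at $r$* if every nonempty vertex set avoiding $r$ has in-degree at least $q$. By Edmonds' theorem [7], it then has $q$ edge-disjoint spanning out-arborescences rooted at $r$.

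A count like that in part (1) of the next lemma also appears in Lochet's proof [15].

**Lemma 1.** *Let $R_1,\dots,R_n$, with $n\ge1$, be vertex sets with $d^+(R_i)\le k$ and union $U$. Put $Q_i=R_i\setminus\bigcup_{j\ne i}R_j$.*

1. *For some $i$, at most $k$ edges go from $U\setminus Q_i$ to $Q_i$.*
2. *$U$ can be partitioned into sets that each lie in some $R_i$ and have a guard of size at most $2k$.*

*Proof.* An edge from $U\setminus Q_i$ to $Q_i$ has its tail in some $R_j$ with $j\ne i$, and so belongs to $\delta^+(R_j)$. The sets $Q_i$ are disjoint, so there are at most $nk$ such edges in total. This proves (1).

For this $i$, these at most $k$ edges together with $\delta^+(R_i)$ guard $Q_i$. Take $Q_i$ as one part. Apply induction to the other sets $R_j$, whose union is $U\setminus Q_i$. ∎

## 3. Proof of Theorem C

We prove the following step.

> If a nonempty set $X$ has a guard $F$ with $|F|\le3k$, then $X$ can be partitioned into a possibly empty $(k+1)$-flow-connected set $B$ and proper subsets of $X$ having guards of size at most $3k$.

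We build a family $\mathcal R$, initially empty, of sets $R$ with $X\not\subseteq R$ and $|F\cap E(R)|\le k$. Each member is labelled either *out*, in which case $d^+(R)\le k$, or *in*, in which case $d^-(R)\le k$. Put $B=X\setminus\bigcup\mathcal R$.

Suppose $B$ is not $(k+1)$-flow-connected. Then some $R$ with $d^+(R)\le k$ separates two vertices of $B$.

- If both $R$ and $V\setminus R$ span at most $2k$ edges of $F$, then $X\cap R$ and $X\setminus R$ have guards of size at most $3k$, by (G). These two sets and an empty bag complete the step.
- Otherwise one side spans more than $2k$ edges of $F$, so the other spans at most $k$. Add that other side to $\mathcal R$ with its label. This shrinks $B$, and we repeat.

We may thus assume that $B$ is $(k+1)$-flow-connected. Suppose an out-set $R$ intersects an in-set $R'$. Submodularity applied to $R$ and $V\setminus R'$ gives
$$d^+(R\setminus R')+d^-(R'\setminus R)\le d^+(R)+d^-(R')\le2k.$$
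So we can replace either $R$ by $R\setminus R'$, or $R'$ by $R'\setminus R$. This preserves the union and all requirements on $\mathcal R$, and reduces the total size of its members. Eventually every out-set is disjoint from every in-set.

Apply Lemma 1(2) to the out-sets, and its reverse to the in-sets. This partitions $\bigcup\mathcal R$ into sets $Q$ that have guards of size at most $2k$ and satisfy $|F\cap E(Q)|\le k$. Each $X\cap Q$ is a proper subset of $X$, and by (G) it has a guard of size at most $3k$. The step is proved.

Start with $X=V$ and $F=\emptyset$. Make $B$ a bag and recurse on the other nonempty parts to obtain its child subtrees. The sets $X$ that occur are distinct and form a laminar family, so there are at most $2|V|$ steps. Each uses polynomially many minimum-cut computations. ∎

Every leaf bag in this construction is nonempty and has a guard of size at most $3k$.

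## 4. Rerouting paths to preserve rooted connectivity

Deleting even one path can destroy arbitrarily high connectivity in a digraph. The next theorem shows that, after rerouting, each path costs only one unit of rooted connectivity. The paths keep their prescribed ends and need not lie in the connected subgraph.

**Theorem 2.** *Let $H$ be a subdigraph of $D$ that is $q$-rooted at $r$. Suppose $D$ has edge-disjoint $s_i$–$t_i$ paths for $i=1,\dots,k$, where $k\le q$. Then such paths can be chosen so that deleting their edges leaves $H$ $(q-k)$-rooted at $r$.*

*Proof.* A *routing* is a family $L$ of edge-disjoint $s_i$–$t_i$ trails in $D$, one for each $i$. Since trails contain paths, it suffices to find a suitable routing.

Suppose there is none. Let $c<q-k$ be the largest integer such that $H-E(L)$ is $c$-rooted for some routing $L$. Call the routings attaining $c$ *good*.

If $G$ is a $c$-rooted spanning subdigraph of $H$, call a nonempty set $S\subseteq V(H)\setminus\{r\}$ *$G$-tight* if $d_G^-(S)=c$. By submodularity, the union of two intersecting tight sets is tight.

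**Choosing the routing.** Let $L$ be good and let $G=H-E(L)$. Each $G$-tight set is entered by at least $q-c>k$ edges of $H$ used by $L$. Two of these lie on the same trail.

Construct a *chain* for $L$, starting with $W_1=V(H)\setminus\{r\}$. While $W_i$ contains a $G$-tight set:

1. Choose a maximal $G$-tight subset $S_i$ of $W_i$.
2. Choose edges $e_i,f_i$ of $H$ entering $S_i$, with $e_i$ before $f_i$ on one trail of $L$.
3. Put $W_{i+1}=S_i\setminus\{\operatorname{head}(e_i)\}$.

The chain ends after some number $n$ of steps, and $n\ge1$ by the maximality of $c$. Let $u_i$ be the size of the union of the $G$-tight subsets of $W_i$. Choose the good routing and its chain so that
$$(u_1,\dots,u_n,0,0,\dots)$$
is lexicographically smallest.

**Finding a shortcut.** Let $S=S_n$, $a=\operatorname{head}(e_n)$ and $b=\operatorname{head}(f_n)$. Every $G$-tight subset of $S$ contains $a$.

In $G$, identify all vertices outside $S$ to one vertex $s$, and add a new edge $sa$. The resulting digraph is $(c+1)$-rooted at $s$, and $s$ has out-degree $c+1$. Edmonds' theorem gives $c+1$ edge-disjoint spanning arborescences, each using exactly one edge leaving $s$. The one using the new edge contains a possibly trivial $a$–$b$ path $R$ in $G[S]$.

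Put $G^*=G-E(R)$. The other $c$ arborescences show that $d^-_{G^*}(Y)\ge c$ for all nonempty $Y\subseteq S$. Deleting $R$ does not change the in-degree of a set that contains $S$ or is disjoint from $S$. So for every $Y\subseteq W_1$ meeting $S$,
$$d^-_{G^*}(Y)\ge d^-_{G^*}(Y\cap S)+d^-_{G^*}(Y\cup S)-d^-_{G^*}(S)\ge c.$$
Thus $G^*$ is $c$-rooted.

On the trail containing $e_n$ and $f_n$, replace the segment after $e_n$, up to and including $f_n$, by $R$. This gives a routing $L'$. Call the edges of $H$ on the removed segment *released*. Then $G'=H-E(L')$ is $G^*$ together with the released edges, so $L'$ is good.

**Comparing the chains.** Let $Y\subseteq W_i$ be $G'$-tight, where $i\le n$. Then $Y$ is $G^*$-tight and no released edge enters it. There are two cases.

- If $Y$ is disjoint from $S_i$, then $R$ does not enter $Y$, so $Y$ is $G$-tight.
- If $Y$ meets $S_i$, then $Y\cup S_i$ is $G^*$-tight. It contains $R$, so it is also $G$-tight. Maximality of $S_i$ gives $Y\subseteq S_i$.

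Let $u_i'$ be the size of the union of the $G'$-tight subsets of $W_i$. The two cases show that $u_i'\le u_i$.

Let $j$ be least such that a released edge $g$ enters $S_j$. It exists because $f_n$ is released. For $i<j$, the set $S_i$ is still a maximal tight subset of $W_i$, and $e_i,f_i$ still occur in order on one trail. So the first $j-1$ steps extend to a chain for $L'$.

A $G'$-tight subset of $W_j$ containing the head of $g$ would lie in $S_j$, and so would be entered by $g$. This is impossible. Hence $u_j'<u_j$, contradicting lexicographic minimality. ∎

## 5. Proofs of Theorems A and B

Define the *deficiency* of a digraph $G$ by
$$\operatorname{def}_d(G)=\sum_{v\in V(G)}\max\{0,\,d-d_G^-(v)\}.$$

**Lemma 3.** *Let $d>2k\ge0$. Every nonempty digraph $G$ with $\operatorname{def}_d(G)\le2k$ has an induced subdigraph $H$ on at least two vertices that is $(k+1)$-rooted at some vertex and satisfies $\operatorname{def}_d(H)\le2k$.*

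*Proof.* Take a minimal nonempty induced subdigraph $H$ with $\operatorname{def}_d(H)\le2k$. It has at least two vertices since $d>2k$.

Suppose $H$ is not $(k+1)$-rooted at any vertex. Then every vertex lies in a proper subset $R$ of $V(H)$ with $d_H^+(R)\le k$. Apply Lemma 1(1) in $H$ to an inclusion-minimal cover by such sets. We obtain a set $Q_i\subseteq R_i$ with $d_H^-(Q_i)\le k$, and it is nonempty by minimality of the cover.

Now $Q_i$ and $V(H)\setminus R_i$ are disjoint nonempty sets of in-degree at most $k$. One of them, say $Y$, contributes at most $k$ to $\operatorname{def}_d(H)$. Then
$$\operatorname{def}_d(H[Y])\le k+d_H^-(Y)\le2k,$$
contradicting the choice of $H$. ∎

### Theorem A: the upper bound

Let $D$ be simple with minimum cycle-degree at least $7m$, where $m\ge1$. A leaf bag from Theorem C is a nonempty $m$-flow-connected set $X$ with a guard of size at most $3m$. Every vertex of $X$ lies on at least $4m$ edge-disjoint cycles avoiding this guard. These cycles stay in $X$, so $D[X]$ has minimum in-degree at least $4m$.

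Apply Lemma 3 to $D[X]$ with $d=4m$ and $k=2m-1$. We get a subdigraph $H$ on at least two vertices that is $2m$-rooted at a vertex $r$. Since $H$ is simple, it has more than $2m$ vertices.

Let $J$ have $m$ edges and no isolated vertices. Map $V(J)$ injectively into $V(H)$, and let $(s_i,t_i)$ be the pairs corresponding to its edges. Since $X$ is $m$-flow-connected, (M) gives edge-disjoint $s_i$–$r$ paths in $D$. By Theorem 2, choose them so that the rest of $H$ is $m$-rooted at $r$. By (M), that remainder contains edge-disjoint $r$–$t_i$ paths. Concatenating and shortening to paths gives an immersion of $J$. ∎

### Theorem A: the lower bound

Let $d=\binom{t-1}{2}-1\ge2$. We start with a tree-like digraph in the spirit of the examples in [6].

Take the complete $d$-ary tree of depth $d$ with root $a$. Direct its edges towards $a$, and add an edge from each non-leaf to each leaf below it. Call this digraph $A$. There are $d$ edge-disjoint paths from $a$ to any other non-leaf, through leaves below its $d$ children. Every leaf has $d$ non-leaf in-neighbours. Hence $A$ is $d$-rooted at $a$.

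Exactly one edge leaves the subtree at any vertex other than $a$. Therefore:

$(*)$ No two vertices of $A$ have two edge-disjoint paths in each direction.

Let $B$ be a reversed copy of $A$, with root $b$. Form $D$ by adding all edges from $A$ to $B$, and a matching $M$ of $d$ edges from the children of $b$ to the children of $a$. This digraph is simple.

Suppose $\emptyset\ne S\subsetneq V(D)$ has $d^-(S)<d$. If $a\notin S$, then $S$ avoids $A$, and so receives at least $|V(A)|\ge d$ edges. Thus $a\in S$. Symmetrically, $b\notin S$. But $M$ provides $d$ edge-disjoint $b$–$a$ paths, a contradiction. So $D$ is $d$-edge-connected, and by Menger's theorem its minimum cycle-degree is at least $d$.

Suppose $D$ immerses $\vec K_t$. For at least $\binom t2-d=t$ unordered pairs of vertices of $\vec K_t$, both corresponding paths avoid $M$. These pairs contain an undirected cycle. Hence two vertices have two edge-disjoint paths in each direction in $D-M$. These paths lie within $A$ or within $B$, contradicting $(*)$. ∎

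### Proof of Theorem B

(1) Let $t\ge2$. By reversing all edges, we may assume minimum in-degree at least $t^2$. Put $q=\binom t2$.

For a simple digraph $H$ and any vertex $r$, we have $\operatorname{def}_{d-1}(H-r)\le\operatorname{def}_d(H)$. We can therefore apply Lemma 3 successively with $k=q-1$ and $d=t^2,t^2-1,\dots,t^2-t+1$. This gives subdigraphs $H_1,\dots,H_t$ such that $H_i$ is $q$-rooted at a vertex $r_i$ and $H_{i+1}\subseteq H_i-r_i$.

Suppose the transitive tournament on $r_{i+1},\dots,r_t$ has been immersed. By Theorem 2, reroute its paths so that the rest of $H_i$ has rooted connectivity at least $q-\binom{t-i}{2}\ge t-i$. Use (M) to add paths from $r_i$ to $r_{i+1},\dots,r_t$. Downward induction on $i$ completes the immersion.

(2) Discard parallel edges and put $c=7t(t-1)$. Take a minimal induced subdigraph that cannot be partitioned into $c$ acyclic sets. For any vertex $v$, partition the other vertices into $c$ acyclic sets. Each set, together with $v$, contains a cycle through $v$. These cycles are edge-disjoint, so Theorem A applies. ∎

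## 6. Proof of Theorem D

(1) Apply Theorem C with $k=t^2-1$. Suppose a bag contains $t$ vertices, and fix a vertex $r$ in it. By (M), we can route $t-1$ paths from each of the $t$ vertices to $r$, all edge-disjoint. We can do the same from $r$ to these vertices. The two families combine into a half-integral immersion of $\vec K_t$.

(2) In a half-integral immersion of $\vec K_{2p+2}$, two vertices $u,v$ are mapped to different bags. The complete digraph has $2p+1$ edge-disjoint closed trails through both: $uvu$, and $uwvwu$ for each other vertex $w$. The image of each meets the guard of a tree edge separating the two bags. But this guard can meet at most $2p$ of the images.

(3) We combine the crossing grid of [2] with the amplification idea of [11]. It is NP-hard to decide whether a digraph has vertex-disjoint $s_1$–$t_1$ and $s_2$–$t_2$ paths [9]. Split each vertex into an entrance and an exit, joined by one edge. This gives an equivalent edge-disjoint instance $J$, with two inputs at entrances and two outputs at exits.

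Take a $t\times t$ array of copies of $J$. Join output 1 of each copy to input 1 of the copy on its right, and output 2 to input 2 of the copy below. Add vertices $z,w$ and edges so that every row runs from $z$ to $w$ and every column from $w$ to $z$. Let $D$ consist of $t$ such arrays sharing only $z$.

If $J$ is solvable, each copy of $w$ has $t$ paths to $z$ and $t$ paths from $z$, all edge-disjoint. So $D$ immerses $\vec K_t$.

Conversely, suppose $D$ immerses $\vec K_3$. Only $z$ and the copies of $w$ have both in- and out-degree at least two. Thus some array contains a $z$–$w$ path and a $w$–$z$ path that are edge-disjoint. They trace monotone lattice paths, one from the left side to the right and one from the top to the bottom. They must cross, and they share no lattice edge. So in some copy of $J$ one passes from left to right and the other from top to bottom. Hence $J$ is solvable. ∎

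## 7. Onion stars

Fix a vertex $z$. An *out-star of order $t$* consists of $t$ edge-disjoint onions with root $z$ and distinct tips. An *in-star* is the reverse notion. In this section, two subgraphs *meet* if they share an edge.

The next lemma is the basis of our replacement for the non-elementary harvesting argument of [2, 3]. It uses Gale–Shapley deferred acceptance. For the connection between stable matchings and linking paths, see [8].

**Lemma 4.** *Let $\mathcal P$ be a family of edge-disjoint trails starting at $z$. Let $Q_1,\dots,Q_t$ be edge-disjoint trails ending at $z$, each of which is either a path, or a path from $z$ followed by a path to $z$. Suppose each $Q_i$ meets more than $2t^2$ members of $\mathcal P$. Then the $Q_i$ and some $2t$ members of $\mathcal P$ together contain an out-star of order $t$.*

*Proof.* Move a token along each trail of $\mathcal P$, one token at a time. A token stops whenever it reaches an edge of some $Q_i$. If $Q_i$ then holds $2t+1$ tokens, it rejects the one on its earliest occupied edge, and that token moves on. A token that runs off the end of its trail disappears.

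When the process ends, at most $2t^2$ tokens remain. So every $Q_i$ has rejected a token. From its first rejection on, $Q_i$ keeps $2t$ tokens, and the earliest edge holding a kept token never moves backwards.

Let $e_{i,1},\dots,e_{i,2t}$ be the finally occupied edges of $Q_i$, in order. Let $Q_i^*$ be the suffix of $Q_i$ beginning with $e_{i,1}$. Every rejection by $Q_i$ occurred at an edge before $e_{i,1}$. Let $P_{i,j}$ be the trail followed by the token on $e_{i,j}$, excluding that edge. Then all the trails $P_{i,j}$ and $Q_i^*$ are pairwise edge-disjoint.

For $j\ge2$, the tail $v$ of $e_{i,j}$ differs from $z$. The trail $P_{i,j}$ goes from $z$ to $v$. So does $P_{i,1}$ followed by the part of $Q_i^*$ before $e_{i,j}$. The rest of $Q_i^*$ returns to $z$. These give an onion with tip $v$.

Each vertex is the tail of at most two edges of $Q_i$. So at least $t$ different tips are available for each $i$, and we can choose distinct tips greedily. ∎

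**Lemma 5.** *Let $G$ be strongly connected and $Z\subseteq V(G)$. Suppose some vertex outside $Z$ is reached from $Z$ by two edge-disjoint paths. Then for some $v\notin Z$ there are three edge-disjoint paths, two from $Z$ to $v$ and one from $v$ to $Z$.*

*Proof.* Among the vertices outside $Z$ reached by two such paths, choose $v$ with minimum distance to $Z$. Let $A,A'$ be its two paths and let $B$ be a shortest path from $v$ to $Z$.

Suppose $B$ meets $A\cup A'$. Say the first common edge along $B$ lies on $A$ and has tail $w$. Then $w\notin Z\cup\{v\}$. The trails $A[Z,w]$ and $A'B[v,w]$ are edge-disjoint, and $w$ is closer to $Z$ than $v$ is. This is a contradiction. ∎

A *weak out-star* is a set $U\subseteq V\setminus\{z\}$ for which there are

- edge-disjoint *outgoing paths*, two from $z$ to each $u\in U$, and
- edge-disjoint *return paths*, one from each $u\in U$ to $z$.

Outgoing paths may meet return paths. A *weak in-star* is the reverse notion.

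**Lemma 6.** *A weak out-star of size $41t^3$ yields an out-star of order $t$.*

*Proof.* If $t$ return paths each meet more than $2t^2$ outgoing paths, use Lemma 4. Otherwise discard the fewer than $t$ vertices with such return paths.

For each remaining $u$, let $G_u$ be the union of its three paths. It is strongly connected and contains $z$. The graph recording which pairs of the $G_u$ meet has an orientation of maximum out-degree at most $2t^2$, so it is $(4t^2+1)$-colourable. It has at least $40t^3$ vertices. Hence there is a *pool* of $8t$ pairwise edge-disjoint subgraphs $G_u$.

We construct the onions in $t$ rounds, each using up four members of the pool. At the start of a round, let $Z$ consist of $z$ and the tips chosen so far. Discard every $G_u$ with $u\in Z$. Then, while some vertex of $Z$ lies in between one and three members of the pool, discard those members.

Each vertex of $Z$ causes at most four discards over the whole process. So at most $4t$ members have been discarded and at most $4(t-1)$ used, and some $G_u$ remains.

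Apply Lemma 5 to $G_u$ and $Z\cap V(G_u)$. It gives a vertex $v\notin Z$ and three paths between $v$ and $Z$. Each of their three ends in $Z$ lies in at least three other members of the pool. Choose a different member for each end, and use it to connect that end with $z$ in the required direction. This gives an onion with root $z$ and the new tip $v$. ∎

**Lemma 7.** *An out-star of order $30t^3$ and an in-star of order $7t^2$ yield an onion star of order $t$.*

*Proof.* Call the members of the two stars out-onions and in-onions. It suffices to find an out-star of order $t$ meeting at most $5t^2$ in-onions. After discarding these, and the at most $t$ in-onions whose roots are tips of the new star, at least $t$ in-onions remain.

If $t$ out-onions each meet at most $4t$ in-onions, take them. Assume there are fewer than $t$ such out-onions.

Every out-onion or in-onion is the union of two *circuits*, each a path from $z$ followed by a path to $z$. At least $29t^3$ out-onions have a circuit meeting more than $2t$ in-onions. For each, take an initial segment of one such circuit meeting exactly $2t$ in-onions. Let $\mathcal P$ be this family of trails.

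Call an in-onion *popular* if it meets more than $4t^2$ members of $\mathcal P$. If fewer than $t$ were popular, counting meetings with the others would give $29t^3\cdot t\le7t^2\cdot4t^2$, which is false.

So $t$ in-onions each have a circuit meeting more than $2t^2$ members of $\mathcal P$. Lemma 4 gives an out-star of order $t$ that meets at most $t+2t\cdot2t\le5t^2$ in-onions. ∎

**Lemma 8.** *Suppose $D$ has no onion star of order $t$, and put $N=41(30t^3)^3$. For every vertex $z$ there is an edge set $S_z$ of size at most $7N$ with the following property. The strong component $C_z$ of $D-S_z$ containing $z$ is partitioned into a set $Z_z\ni z$ of size at most $N$ and further sets, called pieces. Either every piece has in-degree one in $D[C_z]$, or every piece has out-degree one in $D[C_z]$.*

*Proof.* By Lemma 6, its reverse, and Lemma 7, there cannot be both a weak out-star and a weak in-star of size $N$ at $z$. By symmetry, assume there is no weak out-star of size $N$, and take a maximal weak out-star $U$.

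For $X\subseteq V\setminus\{z\}$, define
$$\varphi(X)=d^+(X)-|U\cap X|,\qquad \psi(X)=d^-(X)-2|U\cap X|.$$
Both functions are nonnegative and submodular. By Menger's theorem and the maximality of $U$, every vertex outside $U\cup\{z\}$ lies in a set with $\varphi=0$ or in a set with $\psi\le1$.

By submodularity there are unique largest sets $A$ and $B_0$ with $\varphi(A)=0$ and $\psi(B_0)=0$. Let $B_1,\dots,B_n$ be the maximal sets with $\psi\le1$. Each contains $B_0$, again by submodularity. For distinct $i,j\ge1$ we have $\psi(B_i\cup B_j)\ge2$. Hence $\psi(B_i\cap B_j)=0$, and $B_i\cap B_j=B_0$. Thus the sets $Q_i=B_i\setminus B_0$ are disjoint.

Let $E_i$ be the set of edges from $V\setminus B_i$ to $Q_i$. Let $m_i$ be $2|U\cap Q_i|$ plus the number of edges from $Q_i$ to $B_0$. Subtracting $d^-(B_0)=2|U\cap B_0|$ from $d^-(B_i)$ gives
$$|E_i|=\psi(B_i)+m_i\le1+m_i.$$
Also, $\sum_i m_i\le2|U\setminus B_0|+d^-(B_0)=2|U|$. Put
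$$S_z=\delta^+(A)\cup\delta^-(B_0)\cup\bigcup_{i:\,m_i>0}E_i.$$
Then $|S_z|\le|U|+2|U|+4|U|\le7N$.

The component $C_z$ avoids $A$, $B_0$, and every $B_i$ with $m_i>0$. Put $Z_z=C_z\cap(U\cup\{z\})$. The rest of $C_z$ is partitioned by the nonempty sets $C_z\cap Q_i$ with $m_i=0$. Each has in-degree at most one in $D[C_z]$, and hence exactly one. ∎

## 8. Proof of Theorem E

A *directed tree-decomposition* is a rooted tree-partition with a vertex set $\gamma(e)$ for each tree edge $e$, such that no cycle of $D-\gamma(e)$ visits both sides of $e$. Let $\Gamma(x)$ be the union of the bag of $x$ and the sets $\gamma(e)$ for the edges $e$ at $x$. The width is $\max_x|\Gamma(x)|-1$, and $\operatorname{dtw}(D)$ is the minimum width.

A *haven of order $h$* assigns a strong component $\eta(W)$ of $D-W$ to each vertex set $W$ with $|W|<h$, so that $\eta(W')\subseteq\eta(W)$ whenever $W\subseteq W'$. A digraph with no haven of order $h$ has a directed tree-decomposition of width $O(h)$ [13], and one can be found in time $2^{O(h\log h)}|D|^{O(1)}$ [5].

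### The upper bound

Suppose $D$ has no onion star of order $t$, and fix a directed tree-decomposition of width less than $w$. Fix the objects from Lemma 8 for every vertex. Put
$$s=w(7N+1),\qquad p=2s+4.$$
We recursively decompose a nonempty set $X$ given with a guard $F$ of size less than $p$. We start with $X=V$ and $F=\emptyset$.

If $E(X)\subseteq F$, no cycle of $D-F$ visits $X$. Use a node with an empty bag and one singleton leaf for each vertex of $X$. The set $F$ serves as every guard and onion-guard there.

Otherwise, obtain $F'$ by adding to $F$ one edge of $E(X)\setminus F$. Call a vertex set *heavy* if it spans more than $p/2$ edges of $F'$. Any two heavy sets intersect.

There is a set $W$ of at most $w$ vertices such that no strong component of $D-W$ is heavy. If $V$ is not heavy, take $W=\emptyset$. Otherwise, take a deepest node $y$ of the directed tree-decomposition whose subtree has a heavy union of bags, and let $W=\Gamma(y)$. Each strong component of $D-W$ lies below a child of $y$ or outside the subtree of $y$, so it is not heavy.

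For a piece $Q$ from Lemma 8, let $e_Q$ be its single entering or leaving edge in $D[C_z]$, according to the outcome of that lemma. Then $S_z\cup\{e_Q\}$ guards $Q$. Form an edge set $S$ by taking, for each $z\in W$, the set $S_z$ and the edge $e_Q$ of the heavy piece of $C_z$, if there is one. Thus $|S|\le s$.

Partition $V$ into the strong components of $D-S$. If none is heavy, put $B=\emptyset$. Otherwise the unique heavy component $K$ contains some $z\in W$. Then $K\subseteq C_z$. Moreover, $K$ avoids any heavy piece of $C_z$, because $S$ guards that piece and $z$ is outside it. Split $K$ into $B=K\cap Z_z$ and its intersections with the pieces of $C_z$.

Every resulting part $Y$ other than $B$ is not heavy and has a guard of size at most $s+1$. By (G), $X\cap Y$ has a guard that contains $F'\cap E(Y)$ and has size at most
$$s+1+p/2<p.$$
Create a node with bag $X\cap B$, and recurse on the nonempty sets $X\cap Y$. The quantity $|E(X)\setminus F|$ strictly decreases, so the recursion ends.

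We check that $S\cup F'$ is an onion-guard at this node. An onion avoiding it is strongly connected, so it lies outside $X$, inside a single child set, or inside $X\cap K$. In the first two cases its root and tip lie in the same branch. In the last case it lies in $D[C_z]$. If the pieces have in-degree one, its tip cannot lie in a piece that avoids its root. If they have out-degree one, its root cannot lie in a piece that avoids its tip. This is the required property.

All bags and guards have size at most $s+p=O(wt^9)$, which proves the upper bound.

### The lower bound

**Lemma 9.** *Colour the vertices of a strongly connected digraph so that the root and tip of every onion have the same colour. If $\lambda(a,b)\ge2$, then $a$ and $b$ have the same colour.*

*Proof.* Take edge-disjoint $a$–$b$ paths $A,A'$ and a $b$–$a$ path $B$. We use induction on the number of edges of $B$ in $A\cup A'$. If there are none, we have an onion.

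Otherwise, say the first such edge of $B$ lies on $A$ and has tail $v$. Let $v'$ be the head of the last edge of $B$ lying on $A[v,b]$. After shortening walks to paths, each of the following triples is an onion with root $v'$:

- tip $v$: $\ A[v',b]B[b,v]$, $\ B[v',a]A[a,v]$, and $A[v,v']$;
- tip $b$: $\ A[v',b]$, $\ B[v',a]A'$, and $B[b,v]A[v,v']$.

So $v$ and $b$ have the same colour. Now apply induction to $a$ and $v$, using paths contained in $A[a,v]$, $\ A'B[b,v]$ and $A[v,v']B[v',a]$. These have fewer shared edges. ∎

Fix a tree-partition witnessing $\operatorname{dtcw}(D)\le k$.

First consider an onion star, and the node whose bag contains its centre. Among the onions of the direction guarded at this node, at most $k$ have their other end in the bag. All the others meet the onion-guard. Hence $\operatorname{os}(D)\le2k$.

It remains to show that $D$ has no haven $\eta$ of order $3k+4$. Suppose it does.

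**Claim.** *Let $|W|\le3k$ and $G=D[\eta(W)]$. Call $X\subseteq\eta(W)$ big if it contains $\eta(W\cup\{y\})$ for some vertex $y$. Then $G$ has a vertex $a$ such that every $X\ni a$ with $d_G^+(X)\le1$ is big. The same holds for in-degree.*

Suppose not. Then the non-big sets of out-degree at most one cover $G$. Each nonempty such set has exactly one leaving edge. If $y$ is the tail of that edge, the set is disjoint from $\eta(W\cup\{y\})$.

If two such sets intersect, their union has out-degree at most one by submodularity. The union is not big, since any three sets of the form $\eta(W\cup\{y\})$ have a common vertex. Thus the maximal such sets partition $V(G)$, and contracting them gives a directed cycle. If $y$ is the tail of an edge of this cycle, then $\eta(W\cup\{y\})$ lies in one part. That part is big, a contradiction. The claim follows.

For each tree edge $e$, let $W_e$ be the set of tails of the edges in its guard. Orient $e$ towards the side containing $\eta(W_e)$, and let $x$ be a sink. Let $W$ consist of the bag of $x$ and the tails of its onion-guard, so $|W|\le2k$. Put $G=D[\eta(W)]$.

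Choose $a$ by the claim. It lies in the branch behind some edge $e$ at $x$. Choose $b$ by the in-degree version of the claim for $W'=W\cup W_e$. Then $b$ lies in $G$, in a different branch from $a$.

Suppose $X\subseteq V(G)$ contains $a$, avoids $b$, and has $d_G^+(X)\le1$. Then for some vertices $y,y'$,
$$\eta(W\cup\{y\})\subseteq X\qquad\text{and}\qquad \eta(W'\cup\{y'\})\subseteq\eta(W')\setminus X.$$
Both left-hand sides contain $\eta(W'\cup\{y,y'\})$, which is impossible. So $G$ has two edge-disjoint $a$–$b$ paths.

By Lemma 9, $G$ contains an onion whose root and tip lie in different branches at $x$. This onion avoids the onion-guard, a contradiction. Therefore $\operatorname{dtw}(D)=O(k)$.

### The algorithm

If $\operatorname{dtcw}(D)\le k$, use [5] with $h=3k+4$ to find a directed tree-decomposition of width $O(k)$. Then run the upper-bound construction with $t=2k+1$. Maximal weak stars can be found greedily by maximum flows, and the sets in Lemma 8 by minimum cuts. The recursion has depth at most $|E(D)|+1$, and the sets at each level are disjoint. So this stage takes polynomial time and gives width $O(k^{10})$. ∎

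## References

1. P. Aboulker, N. Cohen, F. Havet, W. Lochet, P. Moura, S. Thomassé. Subdivisions in digraphs of large out-degree or large dichromatic number. *Electron. J. Combin.* 26 (2019).
2. Ł. Bożyk, O. Defrain, K. Okrasa, M. Pilipczuk. On digraphs without onion star immersions. arXiv:2211.15477.
3. M. Briański, M. Hatzel, K. Okrasa, M. Pilipczuk. Potatoes and onions. arXiv:2610.20391.
4. V. Campos, A. Ibiapina, R. Lopes, R. Nogueira, I. Sau. Toward a human-friendly proof of a polynomial bound for the Directed Grid Theorem. arXiv:2611.34710.
5. V. Campos, R. Lopes, A. K. Maia, I. Sau. Adapting the Directed Grid Theorem into an FPT algorithm. *SIAM J. Discrete Math.* 36 (2022).
6. M. DeVos, J. McDonald, B. Mohar, D. Scheide. Immersing complete digraphs, arXiv:1109.3741; and A note on forbidding clique immersions, arXiv:1207.2117.
7. J. Edmonds. Edge-disjoint branchings. In *Combinatorial Algorithms*, 1973.
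8. T. Fleiner. A fixed-point approach to stable matchings and some applications. *Math. Oper. Res.* 28 (2003).
9. S. Fortune, J. Hopcroft, J. Wyllie. The directed subgraph homeomorphism problem. *Theoret. Comput. Sci.* 10 (1980).
10. A. Girão, S. Letzter. Immersion of complete digraphs in Eulerian digraphs. arXiv:2108.13959.
11. V. Guruswami, S. Khanna, R. Rajaraman, B. Shepherd, M. Yannakakis. Near-optimal hardness results and approximation algorithms for edge-disjoint paths and related problems. *J. Comput. System Sci.* 67 (2003).
12. M. Hatzel, S. Kreutzer, M. G. Milani, I. Muzi. Cycles of well-linked sets II: an elementary bound for the Directed Grid Theorem. arXiv:2602.11716; see also FOCS 2024.
13. T. Johnson, N. Robertson, P. Seymour, R. Thomas. Directed tree-width. *J. Combin. Theory Ser. B* 82 (2001).
14. K. Kawarabayashi, S. Kreutzer. The directed grid theorem. STOC 2015.
15. W. Lochet. Immersion of transitive tournaments in digraphs with large minimum outdegree. *J. Combin. Theory Ser. B* 134 (2019).
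16. P. Wollan. The structure of graphs not admitting a fixed immersion. *J. Combin. Theory Ser. B* 110 (2015).
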